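\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\AD}{\mathbb{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\res}{{\upharpoonright}}

\title[Sacks' theorem beyond measure and category]{Sacks' theorem for infinite time
Turing machines beyond measure and category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

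\begin{abstract}
Carl and Schlicht proved that a real which an infinite time Turing machine (ITTM) can
compute from a non-null set of oracles is ITTM-computable. We show that Lebesgue measure
can be replaced by any computable monotone set function that tends to $0$ along disjoint
sequences. No additivity is needed. This covers Hechler forcing and every other Suslin
forcing with an effective $\sigma$-finite chain condition. It also implies that
ITTM-encodable reals are ITTM-computable, in contrast to Solovay's results on Turing and
hyperarithmetic reducibility.

We then treat definable ccc ideals in general. For a decidable ccc ideal, the theorem
holds if and only if it holds for the halting problem. It can fail: the reals that are
computable from a positive set for some such ideal are exactly the $\Delta^1_2$ reals. For
Suslin ccc ideals, they are exactly the reals in a level of $L$ that is determined by the
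$\omega$-models of set theory without the power set axiom.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An oracle chosen at random does not help to compute a given sequence. More precisely, by a
theorem of Sacks which goes back to de Leeuw, Moore, Shannon and Shapiro, the Turing cone
above a noncomputable real is Lebesgue null (see \cite{DH}). This cone is also meager.
Other kinds of typical oracles do carry information. For instance, any given
hyperarithmetic real is computed by all functions that grow sufficiently fast.

The infinite time Turing machines (ITTMs) of Hamkins, Kidder and Lewis \cite{HL} run for
transfinitely many steps. Unless we say otherwise, the words computable and decidable
refer to these machines. Carl and Schlicht proved the ITTM version of Sacks' theorem first
for category \cite{CS17} and then for Lebesgue measure \cite{CS18}: a real that is
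computable from all elements of a set of positive measure is computable. They use Cohen
and random forcing over levels of $L$, and in the second case the Lebesgue density
theorem. Angl\`es d'Auriac and Monin \cite{AM} developed the associated notions of
genericity and randomness further. These works are concerned with measure and category.
Here we ask which notions of smallness satisfy the theorem.

Let $I$ be a proper $\sigma$-ideal of Borel subsets of ${}^\omega2$. A set is \emph{null}
if it is contained in a member of $I$, and \emph{positive} otherwise. We say that
\emph{Sacks' theorem holds for $I$} if every real that is computable from all elements of
a positive set is computable. Three classes of ideals will be studied.
\begin{itemize}
\item Null ideals of \emph{exhaustive functionals}. These are the monotone maps $\nu$ from
Borel sets to $[0,1]$ such that $\nu(B_k)\to0$ whenever the sets $B_k$ are pairwise
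disjoint. The ideal is generated by the sets of value $0$.
\item \emph{Decidable ccc ideals}. Here a machine can tell from a Borel code whether the
set is null, and every disjoint family of positive Borel sets is countable.
\item \emph{Suslin ccc ideals}, which are induced by lightface $\Sigma^1_1$ ccc forcings.
\end{itemize}

Our main result removes from the theorem of Carl and Schlicht all properties of the measure
except for monotonicity and exhaustivity.

\begin{thm}\label{intro main} (Theorem \ref{main})
Suppose that $\nu$ is an exhaustive functional and that $x$ is computable from all
elements of a $\nu$-positive set. Then $x$ is computable from $\nu$. In particular, Sacks'
theorem holds for the null ideal of every computable exhaustive functional.
\end{thm}

The same is true for eventual and accidental writability. Besides measure and category,
the theorem applies to the ideals of Hechler forcing and eventually different forcing, and
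more generally to all Suslin forcings with an effective $\sigma$-finite chain condition
(Theorem \ref{finite cc}).

It also applies to Ramsey theory. A real $x$ is \emph{encodable} for a reducibility if
every infinite subset of $\omega$ has an infinite subset to which $x$ reduces. Solovay
\cite{So} showed that the Turing encodable reals are the hyperarithmetic ones. He also
showed that the hyperarithmetically encodable reals are those constructed before the
closure ordinal of $\Sigma^1_1$ inductive definitions. In both cases encodability is much
weaker than computability. For ITTMs the two coincide.

\begin{thm} (Theorem \ref{encodable})
If every infinite subset of $\omega$ has an infinite subset from which $x$ is computable,
then $x$ is computable.
\end{thm}

Exhaustivity is a strong form of the countable chain condition, so one would like to know
whether Sacks' theorem holds for all definable ccc ideals. We show that it does not, and
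we determine the extent of the failure for both notions of definability above. Let
$\lambda^y$ be the supremum of the ordinals with a code computable from $y$, and let
$\lambda=\lambda^0$.

\begin{thm} (Corollary \ref{criterion} and Theorem \ref{delta12})
\begin{enumerate}
\item Sacks' theorem holds for a decidable ccc ideal if and only if $\lambda^y=\lambda$
for almost all $y$, if and only if the cone above the ITTM halting problem is null.
\item A real is computable from a positive set of oracles for some decidable ccc ideal if
and only if it is $\Delta^1_2$.
\end{enumerate}
\end{thm}

Let $\ZZ$ be the theory $\mathsf{ZFC}^-+V{=}L+$``every set is countable''. Let $\delta$ be
least such that $L_\delta$ contains a witness for every $\Sigma^1_2$ sentence that holds
in all $\omega$-models of $\ZZ$.

\begin{thm} (Theorem \ref{suslin exact})
A real is computable from a positive set of oracles for some Suslin ccc ideal if and only
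if it belongs to $L_\delta$. In particular, there is an arithmetical ccc forcing whose
generic real computes the ITTM halting problem.
\end{thm}

The proof of Theorem \ref{intro main} uses no forcing. Its model is Welch's proof that all
computations repeat between the ordinals $\zeta$ and $\Sigma$ \cite{We00a,We00b}. We run
this argument for all oracles at once, with Borel sets in place of cell values. The other
proofs combine the resulting time bounds with known techniques: Louveau's ultrafilter trees
\cite{Lo}, almost disjoint coding \cite{JS}, the way in which Kumabe--Slaman forcing keeps
a real out of sight of dense sets \cite{SS}, and the chain condition argument of
Baumgartner, Malitz and Reinhardt \cite{BMR}. The use of uncountable $\omega$-models to
analyze the ccc for Suslin forcings goes back to Judah and Shelah \cite{JSh}.

Section \ref{sec search} collects the facts on machines that we need. Section
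\ref{sec exhaustive} contains the main theorem and its applications. Decidable ccc ideals
are treated in Section \ref{sec decidable} and Suslin ccc ideals in Section
\ref{sec suslin}. We use the basic results of effective descriptive set theory as
presented in \cite{Mo}.

\section{Searching through accidentally writable reals}\label{sec search}

\subsection{Conventions and known results}

We work with the machines of \cite{HL}. At a limit time, the head returns to the first
cell, the machine enters a special state, and a cell has value $0$ if and only if it had
value $0$ on a final segment of the earlier times. We write $P^y$ for the computation of
the program $P$ on the input $y$. If it halts, the tapes are regarded as constant from then
on. A machine can also have a set of reals as an oracle. It may then ask whether a real
that it has written belongs to this set.

A real $x$ is \emph{writable} (or \emph{computable}) from $y$ if some $P^y$ halts with
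output $x$. It is \emph{eventually writable} from $y$ if the output of some $P^y$ equals
$x$ from some time on, and \emph{accidentally writable} from $y$ if it equals $x$ at some
time. The suprema of the ordinals with codes of these three kinds are $\lambda^y$,
$\zeta^y$ and $\Sigma^y$.

A pair $\eta<\eta'$ of limit ordinals is a \emph{loop} of a computation if every cell that
has value $0$ at time $\eta$ or at time $\eta'$ has value $0$ throughout $[\eta,\eta']$.
In this case the computation either halts before $\eta'$ or repeats the segment
$[\eta,\eta')$ forever. Hence all its outputs occur before $\eta'$.

The following facts are from \cite{HL}. Every computation, with any oracle, has a loop of
countable ordinals. All $\Pi^1_1$ sets are decidable, the graphs of computable functions
are $\Delta^1_2$, and $\lambda^y$ is admissible. A machine can find the leftmost branch of
an ill-founded tree, and hence a member of a nonempty $\Sigma^1_1$ set. It can also carry
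out recursions along well-founded relations. For example, it can compute a code for
$L_\alpha$ from a code for $\alpha$. We further use two theorems of Welch
\cite{We00a,We00b}: if $P^y$ halts, then it halts before $\lambda^y$, and the accidentally
writable reals are the reals in $L_\Sigma$.

A \emph{Borel code} is a well-founded tree on $\omega$ whose leaves stand for sets
$\{y\mid y(k)=1\}$ and whose other nodes stand for countable unions or complements. We
write $B_u$ for the set at the node $u$, and $B_c$ for the set at the root of the code $c$.
Given a program $P$ and a cell $i$, let
$$C_i(\alpha,\beta)=\{y\mid \text{in $P^y$, the cell $i$ has value $0$ at all times in }
[\alpha,\beta)\}.$$
This set increases with $\alpha$ and decreases with $\beta$. A Borel code for it can be
computed from codes for $\alpha$ and $\beta$, by recursion on time. The same holds for the
set of $y$ such that $P^y$ halts before $\beta$, or has a given finite string as an initial
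segment of its output at time $\beta$.

\subsection{The search lemma}

The next lemma contains standard arguments from \cite{HL,We00b}. We include a proof because
we need it for arbitrary oracles.

\begin{lemma}\label{search}
Fix a real or a set of reals as an oracle, and let all notions refer to this oracle.
Suppose that $R$ is a decidable relation.
\begin{enumerate}
\item The classes of writable, eventually writable and accidentally writable reals are
closed under total computable functions. The ordinals with codes in these classes are
exactly those below $\lambda$, $\zeta$ and $\Sigma$, respectively. These are countable limit
ordinals, and $\zeta<\Sigma$.
\item There is a program that, on input $p$, outputs an accidentally writable $a$ with
$R(p,a)$ if there is one, and does not halt otherwise. In particular, if $p$ is writable,
then so is the solution that it finds.
\item Suppose that $p$ is eventually writable and that for each $n$, there is an
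accidentally writable $a_n$ such that $R(n,p,a_n,b)$ holds for all accidentally writable
$b$. Then $\langle a_n\mid n\in\omega\rangle$ can be chosen to be eventually writable.
\end{enumerate}
\end{lemma}

\begin{proof}
The universal machine simulates all programs in parallel and thereby lists the accidentally
writable reals. It can be paused at each listed real to run a subroutine. Testing $R$ in
this subroutine proves (b). Applying a total function proves the closure property for
accidentally writable reals.

If $p$ is eventually writable and $a$ is eventually writable from $p$, then $a$ is
eventually writable. To see this, run both programs side by side. Feed the second one the
current approximation to $p$, and restart it whenever this changes and at limits of such
changes. This gives the closure property for eventually writable reals. For writable reals
it is clear.

Initial segments and successors of coded ordinals can be computed, so the ordinals with a
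code of a given kind form a limit ordinal. It is countable, since all computations have
countable loops. At each stage of the universal machine, we can add up the wellorders on
the simulated output tapes. Once all outputs that stabilize have done so, this sum is at
least $\zeta$. Hence $\zeta<\Sigma$.

For (c), consider the following procedure with input $n$ and $p$. It goes through the
accidentally writable reals $a$, writes the current one as its output, and searches as in
(b) for some $b$ with $\neg R(n,p,a,b)$. If this search halts, it moves on to the next
real. By the assumption, it gets stuck at some $a$, and this real is as required. Running
the procedures for all $n$ in parallel, we eventually write a suitable sequence from $p$.
\end{proof}

\section{Computations from positive sets}\label{sec exhaustive}

In this section, we prove the main theorem and apply it to Suslin forcings and to encodable
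reals.

\subsection{Exhaustive functionals}

\begin{definition}
An \emph{exhaustive functional} is a map $\nu$ from the Borel subsets of ${}^\omega2$ to
$[0,1]$ such that
\begin{enumerate}
\item $\nu(B)\leq\nu(B')$ whenever $B\subseteq B'$, and
\item $\lim_k\nu(B_k)=0$ for every sequence of pairwise disjoint Borel sets $B_k$.
\end{enumerate}
A set is \emph{$\nu$-null} if it is covered by countably many Borel sets of value $0$, and
\emph{$\nu$-positive} otherwise. A Borel set $B$ is \emph{$n$-large} if $\nu(B)>2^{-n}$. As
an oracle, $\nu$ is the set of pairs $(c,n)$ such that $c$ codes an $n$-large set. We call
$\nu$ \emph{computable} if this set is decidable.
\end{definition}

Every Borel probability measure is an exhaustive functional. Lebesgue measure is
computable, since for it the above set of pairs is $\Pi^1_1$ \cite{Ke}.

\subsection{Time bounds for almost all oracles}

We write $\lambda^\nu$, $\zeta^\nu$ and $\Sigma^\nu$ for the ordinals relative to the
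oracle $\nu$. Note that the program $P$ in the next lemma has no access to $\nu$.

\begin{lemma}\label{times}
Suppose that $\nu$ is an exhaustive functional and $P$ is a program. Then the following
statements hold for $\nu$-almost all $y$.
\begin{enumerate}
\item The pair $(\zeta^\nu,\Sigma^\nu)$ is a loop of $P^y$.
\item If $P^y$ halts, then it halts before $\lambda^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout this proof, all notions of computability refer to the oracle $\nu$, and we omit
the superscripts. Fix a cell $i$ and write $C$ for $C_i$.

\begin{claim}\label{inner}
For each $\alpha<\zeta$, there is some $\alpha^*\in[\alpha,\zeta)$ with
$\nu(C(\alpha,\alpha^*)\setminus C(\alpha,\beta))=0$ for all $\beta<\Sigma$.
\end{claim}

\begin{proof}
For each $n$, there is some $\gamma_n<\Sigma$ such that
$C(\alpha,\gamma_n)\setminus C(\alpha,\beta)$ is not $n$-large for any $\beta<\Sigma$.
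Otherwise we would obtain $\beta_0<\beta_1<\dots$ such that the disjoint sets
$C(\alpha,\beta_k)\setminus C(\alpha,\beta_{k+1})$ are all $n$-large.

Whether $C(\alpha,\gamma)\setminus C(\alpha,\beta)$ is $n$-large is decidable from $n$ and
codes for $\alpha$, $\gamma$ and $\beta$. By Lemma \ref{search}(c), we can therefore choose
the $\gamma_n$ so that a sequence of codes for them is eventually writable. Then
$\alpha^*=\alpha+\sum_n\gamma_n$ is below $\zeta$. It is as required, since $\nu$ is
monotone.
\end{proof}

Let $D=\bigcup_{\alpha<\zeta}C(\alpha,\alpha^*)$.

\begin{claim}\label{outer}
$\nu(C(\alpha,\Sigma)\setminus D)=0$ for all $\alpha<\Sigma$.
\end{claim}

\begin{proof}
Suppose that $C(\alpha,\Sigma)\setminus D$ is $n$-large. We choose ordinals
$\alpha_k<\zeta$ by recursion. Given $\alpha_j$ for $j<k$, let
$D_k=\bigcup_{j<k}C(\alpha_j,\alpha_j^*)$. This set has an eventually writable code. By
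monotonicity, $C(\alpha,\beta)\setminus D_k$ is $n$-large for all $\beta<\Sigma$. By Lemma
\ref{search}(c), there is some $\alpha_k<\zeta$ such that $C(\alpha_k,\beta)\setminus D_k$
is $n$-large for all $\beta<\Sigma$. For $\beta=\alpha_k^*$, this says that
$D_{k+1}\setminus D_k$ is $n$-large. These sets are pairwise disjoint, which contradicts
exhaustivity.
\end{proof}

Suppose that $y$ avoids the countably many sets of value $0$ in the two claims, for all
cells. If the cell $i$ has value $0$ at time $\zeta$, then $y\in C(\alpha,\zeta)\subseteq D$
for some $\alpha<\zeta$. If it has value $0$ at time $\Sigma$, then $y\in C(\alpha,\Sigma)$
for some $\alpha<\Sigma$, so $y\in D$ by Claim \ref{outer}. In both cases, Claim
\ref{inner} yields some $\alpha<\zeta$ with $y\in C(\alpha,\Sigma)$. This proves (a).

For (b), let $H_\beta$ be the set of $y$ such that $P^y$ halts before $\beta$. By (a), it
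suffices to show that $\nu(H_\alpha\setminus H_\lambda)=0$ for all $\alpha<\Sigma$. Suppose
that this set is $n$-large. Then for each $\beta<\lambda$, the set
$H_\alpha\setminus H_\beta$ is $n$-large. By Lemma \ref{search}(b), there is some
$\beta'<\lambda$ such that $H_{\beta'}\setminus H_\beta$ is $n$-large. Iterating this step
again contradicts exhaustivity.
\end{proof}

\subsection{Writable reals from positive sets}

\begin{thm}\label{main}
Suppose that $\nu$ is an exhaustive functional and $A$ is a $\nu$-positive set.
\begin{enumerate}
\item If $x$ is writable from every $y\in A$, then $x$ is writable from $\nu$.
\item If $x$ is eventually writable from every $y\in A$, then $x$ is eventually writable
from $\nu$.
\item If $x$ is accidentally writable from every $y\in A$, then $x$ is accidentally
writable from $\nu$.
\end{enumerate}
If $\nu$ is computable, then the oracle $\nu$ can be omitted.
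\end{thm}

\begin{proof}
Let $\kappa$ be $\lambda^\nu$, $\zeta^\nu$ or $\Sigma^\nu$ in the respective cases. We can
assume that every $y\in A$ satisfies Lemma \ref{times} for all programs.

For each $y\in A$, some $P^y$ has output $x$ at a time $\alpha<\kappa$. This is immediate in
the cases (a) and (c). In the case (b), choose a program that never halts and that signals
each change of its output by switching a fixed cell on and off. This cell is eventually
$0$. Since the segment $[\zeta^\nu,\Sigma^\nu)$ repeats forever, the cell is $0$ throughout
this segment, and hence also on $[\alpha,\zeta^\nu)$ for some $\alpha<\zeta^\nu$. The output
does not change after $\alpha$.

There are only countably many pairs $(P,\alpha)$. So we can fix $P$, $\alpha<\kappa$ and $n$
such that $\{y\mid f(y)=x\}$ is $n$-large, where $f(y)$ is the output of $P^y$ at time
$\alpha$. Let
$$S=\{s\in{}^{<\omega}2\mid \{y\mid s\subseteq f(y)\}\text{ is $n$-large}\}.$$
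This is a tree, and $x$ is one of its branches. By exhaustivity, $S$ has no infinite set of
pairwise incomparable nodes. Hence only finitely many nodes branch off from $x$, and $x$ is
Turing computable from $S$. Moreover, $S$ is obtained from any code for $\alpha$ by a total
function that is computable from $\nu$. The theorem now follows from Lemma \ref{search}(a).
\end{proof}

\subsection{Suslin forcings}\label{subsec suslin}

\begin{definition}
A \emph{Suslin forcing} is a preorder $\PP$ on a set of reals such that the set of
conditions, the order and the incompatibility relation $\perp$ are lightface $\Sigma^1_1$.
It comes with a name $\dot y$ for a real, given by a writable sequence
$\langle N_k\mid k\in\omega\rangle$ of countable subsets of $\PP$. For a filter $G$, we let
$y_G(k)=1$ if and only if $G$ meets $N_k$. The associated $\sigma$-ideal $I_\PP$ consists of
the Borel sets $B$ with $\Vdash\dot y\notin B$. If $\PP$ is ccc, then $I_\PP$ is called a
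\emph{Suslin ccc ideal}.
\end{definition}

For $X\subseteq\PP$, let $X^\perp$ be the set of conditions that are incompatible with all
members of $X$. A \emph{complement} of $X$ is a countable set $Y\subseteq X^\perp$ such that
$X\cup Y$ is predense. A \emph{representation} of a Borel code assigns a countable set
$X_u\subseteq\PP$ to each node $u$ as follows. At the leaf for $\{y\mid y(k)=1\}$, we have
$X_u=N_k$. At a union node, $X_u$ is the union of the sets at its children. At a complement
node with child $v$, the set $X_u$ is a complement of $X_v$.

We call the sets $X_u\cup X_v$ in the last clause the \emph{predense sets} of the
representation. If a filter $G$ meets all of them, then by induction on $u$,
\begin{equation}\label{truth}
y_G\in B_u\iff G\cap X_u\neq\emptyset .
\end{equation}
This applies to filters in $V$ as well as to generic filters. Hence
$p\Vdash\dot y\notin B_u$ if and only if $p\in X_u^\perp$, and $B_u\in I_\PP$ if and only if
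$X_u=\emptyset$.

The hypothesis of the next theorem is an effective form of the $\sigma$-finite chain
condition of Horn and Tarski \cite{HT}.

\begin{thm}\label{finite cc}
Suppose that a Suslin forcing $\PP$ is the union of uniformly $\Sigma^1_1$ sets $\PP_n$,
none of which contains an infinite antichain. Then representations can be computed from
Borel codes, and $I_\PP$ is the null ideal of a computable exhaustive functional. Hence
Sacks' theorem holds for $I_\PP$.
\end{thm}

\begin{proof}
Given a list $X$ of conditions, we compute a complement $Y$ in $\omega$ rounds. In round
$n$, as long as $\PP_n\cap(X\cup Y)^\perp$ is nonempty, we add one of its members to $Y$.
This set is $\Sigma^1_1$ in the current data, and each round adds only finitely many
conditions. A representation is now obtained by recursion along the code.

Let $\nu(B)=\sup\{2^{-n}\mid\exists p\in\PP_n\ p\Vdash\dot y\in B\}$, where
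$\sup\emptyset=0$. Then $\nu$ is monotone and vanishes exactly on $I_\PP$. It is exhaustive,
since conditions that force $\dot y$ into disjoint sets are incompatible. Finally,
$\nu(B)>2^{-n}$ is a $\Sigma^1_1$ statement about a representation of the complement of
$B$. So $\nu$ is computable.
\end{proof}

For Cohen, Hechler and eventually different forcing, one can take the conditions with the
$n$-th stem as $\PP_n$. For random forcing, one can take the closed sets of relative measure
greater than $\frac12$ in the $n$-th basic open set.

\subsection{Encodable reals}

We identify subsets of $\omega$ with elements of ${}^\omega2$.

\begin{thm}\label{encodable}
If $x$ is not writable, then there is an infinite $H\subseteq\omega$ such that $x$ is not
writable from any infinite subset of $H$. The same holds for eventual and accidental
writability.
\end{thm}

\begin{proof}
We first choose a nonprincipal ultrafilter $\UU$ on $\omega$ that is useless as an oracle.
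Go through the constructible subsets of $\omega$ in the order $<_L$. Accept a set if its
intersection with any finitely many previously accepted sets is infinite. Each constructible
set or its complement is accepted, and the accepted sets extend to a nonprincipal
ultrafilter $\UU$.

Given $a\in L_\Sigma$, a machine can decide whether $a\in\UU$. It searches for a code for
some $\alpha$ with $a\in L_\alpha$ and repeats the above recursion for the sets in
$L_\alpha$. Now simulate a computation with the oracle $\UU$ and empty input, and answer its
queries by this subroutine. Each queried real is produced without an oracle, so it is
accidentally writable and lies in $L_\Sigma$. Thus the simulation is correct. It follows
that $\UU$ adds no writable, eventually writable or accidentally writable reals.

We next define a functional from $\UU$, following \cite{Lo}. For a finite $t\subseteq\omega$
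and $k$ above all elements of $t$, write $tk$ for $t\cup\{k\}$. A \emph{$\UU$-tree with stem
$s$} is a tree $S$ of finite end extensions of $s$, with root $s$, such that
$\{k\mid tk\in S\}\in\UU$ for all $t\in S$. Its branches are infinite subsets of $\omega$.
We say that $s$ \emph{secures} $B$ if all branches of some $\UU$-tree with stem $s$ lie in
$B$. Let $\Sec(B)$ be the set of such $s$. Two $\UU$-trees with the same stem have a common
branch, so no $s$ secures two disjoint sets.

\begin{claim}
For every Borel set $B$, each $s$ secures $B$ or its complement. Moreover, $\Sec(B)$ can be
computed from $\UU$ and a code for $B$.
\end{claim}

\begin{proof}
We argue by induction on the code. Leaves and complements are clear. Suppose that
$B=\bigcup_jB_j$. Let $F$ be the least set containing all $\Sec(B_j)$ such that
$\{k\mid tk\in F\}\in\UU$ implies $t\in F$. A machine with the oracle $\UU$ computes $F$ by
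iterating this closure operation. Every member of $F$ secures $B$, by induction on the stage
at which it enters $F$.

Suppose that $s\notin F$. For each $t\notin F$ and each $j$, choose a $\UU$-tree $S_{t,j}$
with stem $t$ that has no branch in $B_j$. We build a tree $S$ with root $s$ level by level.
Given $t\in S$, put $tk$ into $S$ if $tk\notin F$ and $tk\in S_{r,|r|-|s|}$ for all nodes
$r$ from $s$ up to $t$. Each of these finitely many requirements holds for $\UU$-almost all
$k$, so $S$ is a $\UU$-tree. For each $j$, every branch of $S$ is a branch of some
$S_{r,j}$. Hence $s$ secures the complement of $B$, and $\Sec(B)=F$.
\end{proof}

List the finite subsets of $\omega$ recursively as $s_0,s_1,\dots$, and let
$\nu(B)=\sup\{2^{-n}\mid s_n\in\Sec(B)\}$. This is an exhaustive functional that is
computable from $\UU$. By Theorem \ref{main}, the set of $y$ from which $x$ is writable is
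covered by Borel sets $B_j$ with $\Sec(B_j)=\emptyset$. For their union, the set $F$ above is
empty. So some $\UU$-tree $S$ with empty stem has no branch in $\bigcup_jB_j$.

Choose $h_0<h_1<\dots$ such that $th_n\in S$ for all $t\subseteq\{h_0,\dots,h_{n-1}\}$. Every
infinite subset of $H=\{h_n\mid n\in\omega\}$ is a branch of $S$. The proof for the other
two notions is the same.
\end{proof}

In particular, a real that is writable from all functions dominating a fixed function is
writable.

\section{Decidable ccc ideals}\label{sec decidable}

We now drop exhaustivity and show that the running time is the only obstacle to Sacks'
theorem. We first note that the ccc yields some countable bound on this time.

\begin{lemma}\label{ccc loop}
Suppose that $I$ is a ccc $\sigma$-ideal and $P$ is a program. Then there are countable
$\eta<\eta'$ that form a loop of $P^y$ for $I$-almost all $y$.
\end{lemma}

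\begin{proof}
Every sequence of Borel sets of length $\omega_1$ that is monotone modulo $I$ is eventually
constant modulo $I$. So for each $\alpha$, there is some $\alpha^*\geq\alpha$ such that
$C_i(\alpha,\beta)=C_i(\alpha,\alpha^*)$ modulo $I$ for all $\beta\geq\alpha^*$ and all $i$.
The sets $C_i(\alpha,\alpha^*)$ increase with $\alpha$ modulo $I$. Hence they are constant
modulo $I$ from some $\alpha_0$ on, for all $i$.

Let $\eta<\eta'$ be limit ordinals above $\alpha_0$ that are closed under
$\alpha\mapsto\alpha^*$. For $\xi\in\{\eta,\eta'\}$, the cell $i$ has value $0$ at time $\xi$
exactly on the set $\bigcup_{\alpha_0\leq\alpha<\xi}C_i(\alpha,\xi)$. Modulo $I$, this set
equals $C_i(\alpha_0,\eta')$.
\end{proof}

\subsection{Atoms are writable}\label{subsec atoms}

We use the following version $\AD$ of almost disjoint coding. A condition is a pair $(s,a)$
of finite sets $s\subseteq\omega\times{}^{<\omega}2$ and $a\subseteq\omega\times{}^\omega2$
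such that $(m,t\res k)\notin s$ for all $(m,t)\in a$ and all $k$. A condition is extended by
enlarging both coordinates. Thus two conditions are compatible if and only if their
coordinatewise union is a condition. We call $s$ the \emph{stem}, and let $\dot y$ name the
union of the stems in the generic filter.

A set $y\subseteq\omega\times{}^{<\omega}2$ codes the closed sets
$$F_m(y)=\{t\in{}^\omega2\mid\forall k\ (m,t\res k)\notin y\}.$$
If $(m,t)\in a$, we say that $t$ is \emph{promised} to $F_m$. Then $t\in F_m(y_G)$ for every
filter $G$ containing $(s,a)$. Otherwise we can \emph{exclude} $t$ from $F_m$, by adding
$(m,t\res k)$ to the stem for a large $k$. Conditions with the same stem are compatible, so
Theorem \ref{finite cc} applies to $\AD$.

\begin{lemma}\label{atoms}
Suppose that $J$ is a ccc $\sigma$-ideal that is decidable from a real $z$. If
$\{x\}\notin J$, then $x$ is writable from $z$.
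\end{lemma}

\begin{proof}
We omit $z$ from the notation. The proof relativizes, since Lemma \ref{times} can be applied
to the image of a functional under the map $y\mapsto y\oplus z$. Let
$$E_y=F_0(y)\setminus\bigcup_{m\geq1}F_m(y),$$
and let $Q$ be a program that decides on input $y$ whether $E_y\in J$. Let $H^+_\alpha$ and
$H^-_\alpha$ be the sets of $y$ such that $Q^y$ halts before $\alpha$ with the answer yes and
no, respectively.

\begin{claim}\label{fusion}
$H^-_\alpha\in I_\AD$ for all countable $\alpha$.
\end{claim}

\begin{proof}
Otherwise, fix a representation of $H_\alpha^-$ with predense sets $D_0,D_1,\dots$ and a
condition $p_\emptyset$ in the set at its root. We construct conditions $p_\sigma$ for
$\sigma\in{}^{<\omega}2$ that get stronger along each branch. Let $b_\sigma$ be the set of
reals that $p_\sigma$ promises to $F_0$.

Given the conditions on level $k$, start with $p_{\sigma0}=p_{\sigma1}=p_\sigma$. Extend
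these $2^{k+1}$ conditions one after another, each in three steps. First, exclude from $F_0$
all reals that one of the other conditions currently promises to $F_0$ and this one does not.
Second, extend the condition below a member of $D_k$. Third, for each real promised to $F_0$,
promise it also to some $F_m$ with a fresh $m\geq1$. The first step ensures that no new
common promises to $F_0$ arise. So for distinct $\sigma,\tau$ on the same level, we have
$b_\sigma\cap b_\tau=b_\rho$, where $\rho$ is their longest common initial segment.

To finish the level, choose $\ell\geq k$ such that distinct reals in its sets $b_\sigma$
differ below $\ell$. Add to the stem of $p_\sigma$ all pairs $(0,u)$ such that $u$ has length
$\ell$ and is not an initial segment of a member of $b_\sigma$.

For $r\in{}^\omega2$, let $y_r$ be the real given by the filter that the conditions
$p_{r\res k}$ generate. By \eqref{truth}, we have $y_r\in H^-_\alpha$ and hence
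$E_{y_r}\notin J$. Suppose that $r$ and $r'$ split at $\rho$. By the last step, each point of
$F_0(y_r)\cap F_0(y_{r'})$ is arbitrarily close to the finite set $b_\rho$, and so belongs to
it. By the third step, $b_\rho$ is disjoint from $E_{y_r}$. Therefore the sets $E_{y_r}$ are
pairwise disjoint. This contradicts the ccc.
\end{proof}

The program $Q$ halts on all inputs. By Lemma \ref{times}(b) and Claim \ref{fusion}, $\AD$
forces that $\dot y\in\bigcup_{\alpha<\lambda}H^+_\alpha$. Each of these sets $H^+_\alpha$ has
a writable representation by Theorem \ref{finite cc}. So for some $\alpha<\lambda$, the
condition $(\emptyset,\{(0,x)\})$ is compatible with a condition $p$ in the set at the root of
this representation. Let $D_0,D_1,\dots$ now be its predense sets. All their members are
writable.

Assume that $x$ is not writable. Call a condition \emph{good} if it is writable and its stem
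contains no pair $(0,x\res k)$. Thus $p$ is good. Every good $q$ has a good extension below a
member of $D_k$. Indeed, $q$ remains a condition if we promise $x$ to $F_0$. The result is
compatible with some $q'\in D_k$, and the union of $q$ and $q'$ is good. Moreover, a good
condition makes no promise about $x$, since it is writable. So for each $m\geq1$, it has a
good extension that excludes $x$ from $F_m$.

Alternating these two steps, we obtain a filter $G$ that contains $p$, meets all $D_k$ and
satisfies $x\in E_{y_G}$. By \eqref{truth}, $y_G\in H^+_\alpha$. Hence $E_{y_G}\in J$, which
contradicts $\{x\}\notin J$.
\end{proof}

\begin{thm}\label{up to time}
Suppose that $I$ is a decidable ccc ideal and $\alpha$ is a countable ordinal. If $P^y$ has
output $x$ at time $\alpha$ for an $I$-positive set of $y$, then $x$ is writable from every
code for $\alpha$.
\end{thm}

\begin{proof}
Let $f(y)$ be the output of $P^y$ at time $\alpha$. Then $J=\{B\mid f^{-1}(B)\in I\}$ is a ccc
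$\sigma$-ideal that is decidable from any code for $\alpha$, and $\{x\}\notin J$. Apply Lemma
\ref{atoms}.
\end{proof}

\begin{corollary}\label{criterion}
The following are equivalent for a decidable ccc ideal $I$.
\begin{enumerate}
\item Sacks' theorem holds for $I$.
\item The set of reals that compute the ITTM halting problem is $I$-null.
\item $\lambda^y=\lambda$ for $I$-almost all $y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b). If $\lambda^y>\lambda$, then $y$ computes a code for $\lambda$, and
hence the halting problem. So (b) implies (c). Assume (c), and let $x$ be writable from all
elements of a positive set. Almost all of these computations halt before $\lambda$. Hence the
hypothesis of Theorem \ref{up to time} holds for some $P$ and some $\alpha<\lambda$.
\end{proof}

\subsection{The reals computed from positive sets}

We need the following theorem of Karp \cite{Ka}. If $\varepsilon\leq\gamma$ are epsilon
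numbers, then $(\varepsilon,<)$ and $(\gamma,<)$ satisfy the same sentences of
$L_{\infty\omega}$ of quantifier rank less than $\varepsilon$.

\begin{thm}\label{delta12}
The following are equivalent for a real $x$.
\begin{enumerate}
\item $x$ is $\Delta^1_2$.
\item For some decidable ccc ideal, $x$ is writable from almost all reals.
\item For some decidable ccc ideal, $x$ is accidentally writable from all elements of a
positive set.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (c). Assume (c). We can suppose that a single program $P$ works for the
whole positive set. The conclusion of Lemma \ref{ccc loop} is a $\Sigma^1_2$ statement about
codes for $\eta$ and $\eta'$, since the ideal is decidable. By the basis theorem for
$\Sigma^1_2$ sets, we can choose these codes to be $\Delta^1_2$. The hypothesis of Theorem
\ref{up to time} holds for some $\alpha<\eta'$. So $x$ is writable from a $\Delta^1_2$ real,
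and (a) follows.

Now assume (a). There are trees $S_{u,v}$, uniformly recursive in the reals $u$ and $v$, such
that $u=x$ if and only if $S_{u,v}$ is well-founded for some $v$. By Shoenfield absoluteness,
there is a least epsilon number $\gamma$ such that $L_\gamma$ contains some $u$ and $v$ and a
rank function for $S_{u,v}$. This ordinal is countable. By inspecting levels of $L$, a machine
can write $x$ from any code for $\gamma$. Likewise, it can compute a code for
$\min(\varepsilon,\gamma)$ from a code for any ordinal $\varepsilon$.

For a countably infinite ordinal $\eta$, consider the forcing with finite injective sequences
in $\eta$. Let $\dot y$ name the order of type $\eta$ that the generic bijection induces on
$\omega$, and let $I_\eta$ consist of the Borel sets $B$ with $\Vdash\dot y\notin B$. This
ideal is ccc, and $I_\gamma$-almost every real codes $\gamma$. It remains to show that
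$I_\gamma$ is decidable.

Fix a Borel code $c$ of rank $\rho$. As in \cite{Va}, we define formulas
$\psi_{u,n}(v_0,\dots,v_{n-1})$, independent of $\eta$, which hold of an injective tuple in
$(\eta,<)$ if and only if it forces $\dot y\notin B_u$. For leaves, these are first order
formulas. For unions, they are conjunctions. For a complement node $u$ with child $w$, let
$\psi_{u,n}$ be
$$\bigwedge_{m\geq n}\forall v_n\dots\forall v_{m-1}\,
\big(v_0,\dots,v_{m-1}\text{ are distinct}\rightarrow\neg\psi_{w,m}\big).$$
At the root, we obtain a sentence $\psi$ of quantifier rank at most $\omega\cdot(\rho+1)$ such
that $B_c\in I_\eta$ if and only if $(\eta,<)\models\psi$.

Let $\varepsilon$ be the least epsilon number above $\rho$. By Karp's theorem,
$B_c\in I_\gamma$ if and only if $\psi$ holds in $\min(\varepsilon,\gamma)$. A machine can
compute a code for this ordinal from $c$ and evaluate $\psi$ by recursion along $c$.
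\end{proof}

Since $I_\gamma$ comes from a countable forcing, it is the null ideal of an exhaustive
functional. So in Theorem \ref{main}, computability of $\nu$ cannot be weakened to
decidability of its null ideal.

\section{Suslin ccc ideals}\label{sec suslin}

\subsection{The ordinal \texorpdfstring{$\delta$}{delta}}

By $\mathsf{ZFC}^-$ we mean set theory without the power set axiom and with the collection
scheme. Recall that $\ZZ$ adds $V{=}L$ and the statement that every set is countable. Let
$\beta_0$ be least with $L_{\beta_0}\models\mathsf{ZFC}^-$. If $\omega<\alpha\leq\beta_0$ is
admissible, then every element of $L_\alpha$ is countable in $L_\alpha$ and definable there
without parameters (see \cite{MS}). Indeed, otherwise the least uncountable ordinal of
$L_\alpha$, or the set of its definable elements, would yield a smaller model of
$\mathsf{ZFC}^-$. In particular, $L_{\beta_0}\models\ZZ$.

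\begin{definition}
A sentence $\exists v\,\theta(v)$, where $\theta$ is $\Pi^1_1$, is \emph{$\omega$-valid} if it
holds in all $\omega$-models of $\ZZ$. A \emph{witness} is a real $v$ such that $\theta(v)$ is
true. Let $\delta$ be least such that every $\omega$-valid sentence has a witness in
$L_\delta$.
\end{definition}

Note that the reals in any infinite level of $L$ are closed under arithmetical reducibility.

\begin{lemma}\label{size of delta}
We have $\Sigma<\delta<\beta_0$, and the ITTM halting problem belongs to $L_\delta$.
\end{lemma}

\begin{proof}
Every $\omega$-valid sentence has a witness in $L_{\beta_0}$, since $L_{\beta_0}$ is a
$\Pi^1_1$-correct model of $\ZZ$. The set of these sentences is $\Pi^1_1$ and hence belongs to
$L_{\beta_0}$. By collection, $\delta<\beta_0$.

The theory $\ZZ$ proves that some real codes a run of the universal machine along a wellorder,
up to the end of a loop. The halting problem and a list of all accidentally writable reals are
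arithmetical in any such real. By diagonalization, $L_\delta$ contains a real outside
$L_\Sigma$.
\end{proof}

\begin{thm}\label{suslin exact}
The following are equivalent for a real $x$.
\begin{enumerate}
\item $x\in L_\delta$.
\item For some arithmetical ccc forcing $\PP$, $x$ is writable from $I_\PP$-almost all reals.
\item For some Suslin ccc forcing $\PP$, $x$ is accidentally writable from all elements of an
$I_\PP$-positive set.
\end{enumerate}
\end{thm}

Clearly (b) implies (c). The two remaining implications are Lemmas \ref{upper} and
\ref{lower}.

\subsection{The upper bound}

In a model of $\ZZ$, we interpret $\PP$ and $\perp$ by their $\Sigma^1_1$ definitions.

\begin{lemma}\label{no class}
Suppose that $\PP$ is a Suslin ccc forcing and $M$ is an $\omega$-model of $\ZZ$. Then in $M$,
every antichain of $\PP$ that is definable with parameters is a set.
\end{lemma}

\begin{proof}
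We can assume that $M$ is countable. We recall the construction of end extensions from
\cite{KM}. By collection, a definable function from an unbounded class of ordinals into a set
is constant on an unbounded class. Treating the countably many such functions in turn, we
obtain an ultrafilter on the definable classes of ordinals of $M$. It consists of unbounded
classes, and every definable function from the ordinals into a set is constant on one of its
members. Since $M$ has definable Skolem functions, the definable ultrapower is a countable
elementary extension of $M$. It has a new ordinal, and it adds no elements to sets in $M$.

Iterate this construction $\omega_1$ times. If a definable antichain is a proper class, then it
receives a new member at each step. All models in the iteration are $\omega$-models, so their
$\Sigma^1_1$ statements are true. We thus obtain an uncountable antichain in $\PP$.
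\end{proof}

\begin{lemma}\label{upper}
In Theorem \ref{suslin exact}, (c) implies (a).
\end{lemma}

\begin{proof}
We can assume that a single program $P$ works for the whole positive set. Let $\Phi$ be a
conjunction of finitely many axioms of $\ZZ$ and instances of the conclusion of Lemma
\ref{no class}, large enough for the proof of the following claim.

\begin{claim}
Every countable transitive model $W$ of $\Phi$ contains $x$.
\end{claim}

\begin{proof}
The model $W$ is $\Sigma^1_1$-correct and closed under hyperarithmetic reducibility. It contains
all writable reals, since computations have loops in $W$. In particular, it contains the
sequence that defines $\dot y$.

Suppose that $X\in W$ is a set of conditions. Working in $W$, go through $X^\perp$ in the order
$<_L$, and select each condition that is incompatible with all previously selected ones. The
result is an antichain, hence a set $Y\in W$. The statement that $(X\cup Y)^\perp$ is empty is
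$\Pi^1_1$ and holds in $W$. So $Y$ is a complement of $X$ in $V$. By recursion in $W$, every
Borel code in $W$ therefore has a representation in $W$. It follows that membership in $I_\PP$
is definable over $W$ for these codes. Moreover, for every positive set coded in $W$, some
condition in $W$ forces $\dot y$ into this set.

Consider a sequence of Borel sets that is indexed by the ordinals of $W$, definable over $W$ and
monotone modulo $I_\PP$. It is eventually constant modulo $I_\PP$. Otherwise, we could pass to a
strictly monotone subsequence and choose conditions for its successive differences. These would
form a proper class antichain in $W$. So the proof of Lemma \ref{ccc loop} goes through with the
ordinals of $W$ in place of $\omega_1$, using collection in $W$ to take suprema. We obtain
$\eta<\eta'$ in $W$ that form a loop of $P^y$ for almost all $y$.

Hence there is some $\alpha\in W$ such that $\{y\mid f(y)=x\}$ is positive, where $f(y)$ is the
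output of $P^y$ at time $\alpha$. In $W$, choose representations of the sets
$\{y\mid s\not\subseteq f(y)\}$ for $s\in{}^{<\omega}2$, with sets $X_s$ at their roots. The set
$$\{u\in{}^\omega2\mid\exists p\in\PP\ \forall k\ \ p\in X_{u\res k}^\perp\}$$
contains $x$ and is $\Sigma^1_1$ in a real of $W$. It is countable, since conditions for
different reals $u$ are incompatible. By the effective perfect set theorem, $x$ is
hyperarithmetic in a real of $W$. So $x\in W$.
\end{proof}

Every $\omega$-model of $\ZZ$ satisfies $\Phi$, by Lemma \ref{no class}. By the reflection
theorem, it also satisfies the $\Sigma^1_2$ sentence which states that some well-founded
extensional relation on $\omega$ is a model of $\Phi$. This sentence is therefore $\omega$-valid
and has a witness $v\in L_\delta$. By the claim, $x$ is arithmetical in $v$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lower}
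For every $\omega$-valid sentence, there is an arithmetical ccc forcing $\PP$ such that
$L_{\lambda^y}$ contains a witness for $I_\PP$-almost all $y$. Consequently, (a) implies (b) in
Theorem \ref{suslin exact}.
\end{lemma}

\begin{proof}
Write the sentence as $\exists v\,(S_v\text{ is well-founded})$, where $S_v$ is a tree that is
uniformly recursive in $v$. Consider the $\omega$-models of
$$\mathsf{KP}+V{=}L+\text{``every set is countable''}+\text{``no $S_v$ has a rank function''}$$
in which every element is definable without parameters. Let $T$ be the set of their first order
theories. Each $t\in T$ determines its model $M_t$ up to a unique isomorphism, namely as its term
model. Let $t\prec u$ if $M_t$ is isomorphic to $(L_a)^{M_u}$ for some ordinal $a$ of $M_u$.
Since the elementary diagram of the term model is recursive in the theory, $T$ and $\prec$ are
arithmetical.

The relation $\prec$ is transitive. It is irreflexive, since $t\prec t$ would imply $t\in M_t$,
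contradicting Tarski's theorem on truth. The predecessors of each $u$ form a countable chain.
Moreover, the ordinal $a$ that witnesses $t\prec u$ is unique. So we have unique, commuting
embeddings $M_t\to M_u$ onto levels of $M_u$.

\begin{claim}\label{no chain}
$(T,\prec)$ has no uncountable chain.
\end{claim}

\begin{proof}
Let $N$ be the direct limit of the models along an uncountable chain. Then $N$ is an
$\omega$-model, and each $M_t$ in the chain is a countable transitive subset of $N$. Every
countable subset of the chain has a strict upper bound in it. So every countable subset of $N$ is
contained in an element of $N$. Since each element of $N$ has only countably many elements, $N$
satisfies the full collection scheme.

From the models $M_t$, the structure $N$ inherits extensionality, pairing, union, infinity,
foundation, $\Delta_0$-separation, $V{=}L$ and the countability of all sets. By induction on
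formulas, each formula is equivalent on any given set in $N$ to a $\Delta_0$ formula with
parameters. Indeed, the witnesses for an existential quantifier can be collected into a set.
Hence full separation holds, and $N\models\ZZ$.

By $\omega$-validity, $N$ contains some $v$ and a rank function for $S_v$. Both lie in some
$M_t$, which contradicts the definition of $T$.
\end{proof}

Let $\PP$ consist of the conditions in $\AD$ that promise only elements of $T$ and never promise
two $\prec$-comparable reals to the same $F_m$. We use the same name $\dot y$ as for $\AD$. Two
conditions are compatible if and only if their union is a condition, so $\PP$ and its
incompatibility relation are arithmetical.

\begin{claim}
$\PP$ is ccc.
\end{claim}

\begin{proof}
We follow \cite{BMR}. Suppose that $\langle p_\xi\mid\xi<\omega_1\rangle$ is an antichain. We can
assume that all $p_\xi$ have the same stem, that their sets of promised reals form a
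$\Delta$-system, and that they make the same promises about the reals in its root. We can also
assume that each $p_\xi$ promises exactly $k$ further reals $t_{\xi,0},\dots,t_{\xi,k-1}$. Then
for all $\xi\neq\eta$, some $t_{\xi,i}$ is comparable with some $t_{\eta,j}$.

Fix a uniform ultrafilter on $\omega_1$. Each element of $T$ has only countably many
predecessors. So for each $\xi$, there are $i$ and $j$ such that $t_{\xi,i}\prec t_{\eta,j}$ for
almost all $\eta$. Uncountably many $\xi$ have the same pair $(i,j)$. Any two of the
corresponding reals $t_{\xi,i}$ have a common upper bound and are thus comparable. This
contradicts Claim \ref{no chain}.
\end{proof}

Let $K$ be the set of $t\in T$ such that $M_t$ is well-founded. This set is decidable. It is a
chain, since its models are levels of $L$, and hence it is countable. For each $t\in K$, it is
dense to promise $t$ to some $F_m$. For each $t\in K$ and each $m$, it is dense to either promise
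$t$ to $F_m$ or exclude it from $F_m$. Therefore $I_\PP$-almost every $y$ satisfies
$$K\subseteq\bigcup_mF_m(y)\quad\text{and}\quad|K\cap F_m(y)|\leq1\text{ for all }m.$$

Fix such a $y$, and assume that $L_{\lambda^y}$ contains no witness. Then $\lambda^y<\beta_0$.
Since $\lambda^y$ is admissible, the theory $t$ of $L_{\lambda^y}$ belongs to $K$, and
$M_t\cong L_{\lambda^y}$. As $\lambda^y<\Sigma^y$, the real $t$ is accidentally writable from
$y$. For some $m$, it is the only element of $K\cap F_m(y)$, and this set is decidable from $y$.
By Lemma \ref{search}(b), $t$ is writable from $y$. But then so is a code for $\lambda^y$, which
is impossible.

Finally, suppose that $x\in L_\delta$. Then $x\in L_{\beta+1}$ for some $\beta<\delta$. By the
minimality of $\delta$, some $\omega$-valid sentence has no witness in $L_\beta$. For the
corresponding forcing, almost every $y$ satisfies $\lambda^y>\beta$ and hence computes $x$.
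\end{proof}

By Lemma \ref{size of delta}, this applies to the halting problem. So the $\sigma$-finite chain
condition in Theorem \ref{finite cc} cannot be weakened to the ccc, even for arithmetical
forcings.

\section{Questions}

Theorem \ref{main} and Corollary \ref{criterion} leave open whether exhaustive functionals
account for all decidable ccc ideals that satisfy Sacks' theorem.

\begin{question}
Is there a decidable ccc ideal that satisfies Sacks' theorem relative to every real, but is not
the null ideal of any exhaustive functional?
\end{question}

Without the ccc, a nontrivial cone can be positive for simple reasons. For example, every cone is
uncountable. One can still ask whether its complement is positive, as it is for the Ramsey null
ideal by Theorem \ref{encodable}.

\begin{question}
Suppose that $I$ is a proper $\sigma$-ideal that is lightface $\Pi^1_1$ on $\Sigma^1_1$, and that
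$x$ is writable from $I$-almost all reals. Is $x$ writable?
\end{question}

\end{document}
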